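\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\E{{\mathbb{E}}}
\def\Pb{{\mathbb{P}}}
\def\ind{{\mathbf{1}}}
\def\cC{{\mathcal{C}}}
\def\cL{{\mathcal{L}}}
\def\cT{{\mathcal{T}}}
\def\Rm{{\mathcal{R}_m}}
\def\Ks{{\overline{K}_s}}

\begin{document}
\title{A Short Proof of the Throughput Theorem for Uncoordinated M2M Communications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dhillon, Huang, Viswanathan and Valenzuela characterized the mean number of users served by joint decoding when a Poisson number of devices transmit at a common rate over a fading channel. We give a short, self-contained proof. A single penalized least-squares rule, analyzed by one union bound and the law of large numbers, replaces their codebook pool, preambles, activity detection, channel estimation and appeal to the multiple access coding theorem. The rate constraints on which their converse rests treat undecoded users as Gaussian noise. We prove directly that, with Gaussian codebooks, no receiver improves on them. The formula as originally printed is false because of two slips in averaging, and its reduction to a common transmit power does not hold in general. We prove the corrected formula, and the same proof gives the optimum when powers are randomized.
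\end{abstract}

\section{Introduction}

In machine-to-machine (M2M) communications, many devices wake up at random times to deliver one packet each. Scheduling such a packet can cost more than sending it, so one would like to know how many devices a base station can serve with no scheduling at all. This is the subject of the main result of Dhillon, Huang, Viswanathan and Valenzuela~\cite[Theorem 2]{DHVV}. In their optimal strategy, each device transmits at full power with a suitable probability, and the base station decodes the largest set of users that it can while regarding the others as noise. Our goal is to prove this result from first principles, with as few parts as possible. All references to~\cite{DHVV} are to the arXiv version.

\subsection{Related Work}

Three lines of work bear on the proof. First, the mean size of the largest decodable set appears, for a fixed number of users, in an achievability bound of Bettesh and Shamai~\cite{BS}; see the account in~\cite{KP}. To reach it under random arrivals, \cite{DHVV} draws codebooks from a pool and bounds the chance of a collision. It then detects the active codebooks from preambles after truncating the gains, takes the channel estimates to be exact, selects a subset of users, and invokes the coding theorem for the multiple access channel (MAC).

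Second, unknown gains can be handled by projecting the received vector on the span of candidate codewords~\cite{YDKP}. Kowshik and Polyanskiy~\cite{KP} attain the Bettesh--Shamai bound in this way, with a first stage that uses the gains to choose whom to decode. Kowshik \emph{et al.}~\cite{KAFP} analyze projection decoding through the beta distribution, with unknown gains and a known number of users. We borrow the projection and the beta distribution from these papers, and the shared codebook with list output from~\cite{Pol}. Charging a fixed price for each selected codeword is the minimum description length idea~\cite{Ris}.

Third, Motahari and Khandani~\cite{MK} find the largest decodable set by submodular minimization. Lemma~\ref{lem:set} is a version of their result, which we reprove. Converses for random code ensembles appear in~\cite{MK,BET,BEK} and determine when the error probability can vanish. To count successes we need the stronger fact that each remaining user succeeds with vanishing probability. We obtain it by a change of measure in the manner of Verd\'u and Han~\cite{VH}. No result of any cited paper is assumed below.

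\subsection{Contributions}

{\em Achievability with one decoding rule:} The receiver minimizes the residual energy, multiplied by a fixed factor for each codeword it lists. Our main observation is that one factor does two jobs. It is just large enough to exclude all unsent codewords. On the sent codewords, it makes the objective converge to the set function whose minimizer identifies the largest decodable set. Hence nothing has to be detected, estimated or selected before decoding.

{\em Converse for every receiver:} If the rate constraints are taken to be necessary, as in~\cite{DHVV}, the converse is a one-line monotonicity argument. We also prove their necessity for Gaussian codebooks, using Markov's inequality.

{\em The correct statement:} The formula printed in~\cite{DHVV} is not literally true. Theorem~\ref{thm:main} establishes the value that their converse reaches at its step (b), before the slips occur, which is also the value their decoder is built to attain. It states the two premises of their argument explicitly: Gaussian signaling and a common power. Section~\ref{sec:compare} accounts for each difference and removes the second premise.

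\section{System Model}

Consider a minislot of duration $\tau_m$ with $n$ complex channel uses. The number of users holding a packet is Poisson with mean $x\tau_m$, and each transmits independently with probability $\Theta$. The set $\cT$ of transmitting users therefore has size $\Omega\sim{\rm Pois}(\rho)$, where $\rho=x\tau_m\Theta$. The common rate is $\Rm>0$ bits per channel use, and $\mu>0$ is the reference signal-to-noise ratio at the maximum power $P_{\max}$.

The gains $g_j$ are i.i.d., constant over the minislot and unknown to the users. We require only that they have a density, which covers the path loss, shadowing and Rayleigh fading model of~\cite{DHVV}. If user $j$ sends the codeword $c(W_j)$ with power $P$, the base station receives
\begin{align}
Y=Z+\sum_{j\in\cT}a_j\,c(W_j),\qquad |a_j|^2=\frac{P}{P_{\max}}\mu g_j,
\end{align}
where $Z\sim\mathcal{CN}(0,I_n)$ and the phases of the $a_j$ are arbitrary.

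\begin{definition}[Gaussian strategy]
A Gaussian strategy consists of $\Theta\in[0,1]$, a power $P\in(0,P_{\max}]$ and, for each $n$: i) a codebook of $N=2^{n\Rm+o(n)}$ independent $\mathcal{CN}(0,I_n)$ words $c(1),\ldots,c(N)$, and ii) an arbitrary receiver that knows the codebook and outputs a list of at most $n$ indices.
\end{definition}

The indices $W_j$ are independent and uniform on $\{1,\ldots,N\}$. Given $\cT$, the codebook, indices, channel coefficients and noise are mutually independent. A pool of codebooks as in~\cite{DHVV} is a special case, with $W_j$ naming both a codebook and a message. User $j$ \emph{succeeds} if $W_j$ is listed, and $\Ks$ is the number of users that succeed. The \emph{value} of a strategy is $\limsup_{n\to\infty}\E[\Ks]$, where the average includes the codebook.

\section{Uncoordinated Multiple Access}

We first describe the largest decodable set, and then show that its members are exactly the users that can be served.

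\subsection{The Largest Decodable Set}

For $V\subseteq\cT$, write $s(V)=\sum_{j\in V}|a_j|^2$. Following~\cite{DHVV}, call $\cL\subseteq\cT$ \emph{decodable} if
\begin{align}
|\widetilde\cL|\,\Rm\le\log_2\left(1+\frac{s(\widetilde\cL)}{1+s(\cT\setminus\cL)}\right),\quad\forall\,\widetilde\cL\subseteq\cL,
\label{eq:C}
\end{align}
and denote this event by $\cC_\cL(P)$. Define
\begin{align}
\sigma(V)=1+s(V),\qquad F(V)=\log_2\sigma(V)-|V|\,\Rm .
\end{align}

\begin{lemma}[Largest decodable set]\label{lem:set}
Almost surely, $F$ has a unique minimizer $U$ over the subsets of $\cT$. The set $\cL^*=\cT\setminus U$ is decodable and contains every decodable set.
\end{lemma}
\begin{proof}
A tie between two distinct sets is a nontrivial affine equation in the gains, so it has probability zero. Condition~\eqref{eq:C} says that $F(\cT\setminus\cL)\le F(V')$ for all $V'\supseteq\cT\setminus\cL$. Hence $\cL^*$ is decodable. Now let $\cL$ be decodable and put $V=\cT\setminus\cL$. Since
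\begin{align*}
\sigma(U)\sigma(V)-\sigma(U\cup V)\sigma(U\cap V)=s(U\setminus V)\,s(V\setminus U)\ge0,
\end{align*}
we have $F(U\cap V)\le F(U)+F(V)-F(U\cup V)\le F(U)$. By uniqueness $U\subseteq V$, that is, $\cL\subseteq\cL^*$.
\end{proof}

\subsection{Optimal Uncoordinated Multiple Access}

\begin{theorem}[Mean number of successes]\label{thm:main}
The largest value of a Gaussian strategy is
\begin{align}
&\max_\Theta\ \E\Big[\max_{\cL\subseteq\cT}|\cL|\,\ind\big(\cC_\cL(P_{\max})\big)\Big]\label{eq:main1}\\
&=\max_\Theta\ x\tau_m\Theta\,\E\Big[\max_{\cL\subseteq\cT}\frac{|\cL|}{\Omega'}\,\ind\big(\cC_\cL(P_{\max})\big)\Big],\label{eq:main2}
\end{align}
where $|\cT|=\Omega\sim{\rm Pois}(x\tau_m\Theta)$ in~\eqref{eq:main1} and $|\cT|=\Omega'\sim1+{\rm Pois}(x\tau_m\Theta)$ in~\eqref{eq:main2}. It is attained as a limit, at full power, by a receiver that knows neither the number of users nor their channels, and that lists an unsent index with vanishing probability. It cannot be exceeded even if the receiver knows both.
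\end{theorem}

\begin{proof}
Fix $\cT$ and $\{a_j\}$ for which Lemma~\ref{lem:set} holds, and let $K=|\cT|$. For $V\subseteq\cT$, put
\begin{align}
Y_V=Z+\sum_{j\in V}a_j\,c(W_j).
\end{align}
Given distinct indices $W_j$, this vector has the $\mathcal{CN}(0,\sigma(V)I_n)$ density, which we denote by $\phi_V$.

{\bf (Converse)} We show that each $i\in U$ succeeds with probability tending to zero. Split $\{1,\ldots,N\}$ into $n$ blocks of sizes as equal as possible. Reveal to the receiver the block of every $W_j$, and $W_j$ itself for $j\notin U$. The $K$ blocks are distinct except with probability $O(K^2/n)$. Condition on the revealed data in this case, and on any randomness of the receiver. The list is then a function $S(Y_U)$ of $Y_U$ and the codebook, and the $W_j$, $j\in U$, are independent and uniform on disjoint blocks of sizes $M_j=2^{n\Rm+o(n)}$. Write $M_V=\prod_{j\in V}M_j$.

Given the codebook and $W_i=w$, the density of $Y_U$ is
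\begin{align*}
p(y|w)=\frac{M_i}{M_U}\sum_{(w_j):\,w_i=w}\phi_\emptyset\Big(y-\sum_{j\in U}a_j\,c(w_j)\Big),
\end{align*}
where $w_j$ runs over the block of user $j$. Set $y=Y_U$ and $w=W_i$, and group the terms by the set $V=\{j:w_j\ne W_j\}\subseteq U\setminus\{i\}$. Group $V$ has at most $M_V$ terms, each of the form $\phi_\emptyset(Y_V-\sum_{j\in V}a_jc(w_j))$ with distinct unsent words $c(w_j)$. Averaging such a term over the unsent words convolves two Gaussian laws and gives $\phi_V(Y_V)$. By Markov's inequality, with probability at least $1-1/n$,
\begin{align}
p(Y_U|W_i)\le n\,\frac{M_i}{M_U}\sum_{V\subseteq U\setminus\{i\}}M_V\,\phi_V(Y_V).
\label{eq:markov}
\end{align}
By the law of large numbers, for every $V\subseteq U$,
\begin{align*}
\tfrac1n\log_2\big(M_V\phi_V(Y_V)\big)\to-F(V)-\log_2(\pi e)
\end{align*}
in probability, uniformly in the revealed data. Choose $\eta>0$ smaller than all the gaps $F(V)-F(U)$ with $V\neq U$. Then~\eqref{eq:markov} shows that the event
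\begin{align*}
G=\big\{p(Y_U|W_i)\le2^{-n\eta}M_i\,\phi_U(Y_U)\big\}
\end{align*}
has probability tending to one. For every codebook, bounding $p(y|w)$ as $G$ allows gives
\begin{align*}
\Pb\big(W_i\in S(Y_U),\,G\big)\le\int\sum_{w\in S(y)}2^{-n\eta}\phi_U(y)\,dy\le n2^{-n\eta}.
\end{align*}
Thus user $i$ succeeds with vanishing probability.

{\bf (Achievability)} Let $k=\lfloor\sqrt n\rfloor$ and $\beta=(n^2N)^{1/(n-k)}$, so that $\beta\to2^{\Rm}$. Let $d(S)$ be the squared distance from $Y$ to the span of $\{c(w):w\in S\}$. The receiver outputs a set $S$ of at most $k$ indices that minimizes
\begin{align}
J(S)=\beta^{|S|}\,d(S).
\label{eq:rule}
\end{align}
We show that the output is $\{W_j:j\in\cL^*\}$ with probability tending to one. Take $n$ large enough that $k\ge K$. The indices $W_j$ are distinct except with probability at most $K^2/N$. Condition on distinct values, and identify each user with its index.

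We first exclude unsent words. Let $A\subseteq\cT$, and let $B$ be a set of $b\ge1$ unsent indices with $|A|+b\le k$. Condition on $Y$ and the sent words, and project on the orthogonal complement of the words in $A$, which has dimension $m=n-|A|$. There the words in $B$ span a uniformly random subspace of dimension $b$. By rotation invariance, $d(A\cup B)/d(A)$ is distributed as the fraction of the energy of a $\mathcal{CN}(0,I_m)$ vector lying in its first $m-b$ coordinates. This is the ${\rm Beta}(m-b,b)$ law, which is also the law of the $(m-b)$th smallest of $m-1$ independent uniform variables on $[0,1]$. For that variable to be at most $t\le1$, some $m-b$ of the uniforms must be at most $t$. Therefore
\begin{align*}
\Pb\big(d(A\cup B)\le t\,d(A)\big)\le\binom{m-1}{b-1}t^{m-b}\le n^b\,t^{n-k}.
\end{align*}
Taking $t=\beta^{-b}$ gives $\Pb(J(A\cup B)\le J(A))\le(nN)^{-b}$. There are $2^K$ sets $A$ and at most $N^b$ sets $B$ of size $b$. So the output contains an unsent index with probability at most
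\begin{align*}
2^K\sum_{b\ge1}n^{-b}=\frac{2^K}{n-1}.
\end{align*}

It remains to compare the sets $A\subseteq\cT$. For these, $d(A)$ is the squared distance from $Y_{\cT\setminus A}$ to an independent subspace of dimension $|A|$. It is thus $\sigma(\cT\setminus A)$ times a sum of $n-|A|$ independent unit-mean exponential variables. Hence, in probability,
\begin{align}
\log_2\frac{J(A)}{n}&\to|A|\,\Rm+\log_2\sigma(\cT\setminus A)\nonumber\\
&=K\Rm+F(\cT\setminus A).
\label{eq:limit}
\end{align}
The limit is uniquely minimized at $A=\cL^*$, as required.

{\bf (Averaging)} Since $\Ks\le\Omega$ and $\E[\Omega]<\infty$, dominated convergence shows that the best value for given $\Theta$ and $P$ is $\E|\cL^*|$. By Lemma~\ref{lem:set}, $|\cL^*|=\max_\cL|\cL|\ind(\cC_\cL(P))$. The fraction in~\eqref{eq:C} is nondecreasing in $P$, so $P=P_{\max}$ is optimal. The mean $\E|\cL^*|$ is a convergent power series in $\rho$, so the maximum over $\Theta$ exists. This proves~\eqref{eq:main1}. Finally, $\Pb(\Omega=\ell)=\frac{\rho}{\ell}\Pb(\Omega'=\ell)$ for $\ell\ge1$, which gives~\eqref{eq:main2}.
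\end{proof}

\begin{remark}[Fixed codebooks with exact power]
Rescale every word to norm $\sqrt n$. No span changes, and the unsent words remain independent of $Y$ and the sent words, so the union bound still holds. The vector $Y$, and hence each $\sqrt{d(A)}$, moves by $o(\sqrt n)$ in probability, so~\eqref{eq:limit} holds too. The probability of missing the list $\{W_j:j\in\cL^*\}$ vanishes on average over codebooks, and therefore along some deterministic sequence of them. Thus~\eqref{eq:main1} is attained by fixed codebooks in which every word meets the power constraint.
\end{remark}

\section{Printed Versus Corrected Statement}\label{sec:compare}

In place of~\eqref{eq:main2}, Theorem~2 of~\cite{DHVV} displays
\begin{align}
\max_\Theta\ x\tau_m\Theta\,\E_\Omega\Big[\max_{|\cL|}\frac{|\cL|}{\Omega}\,\Pb\big(\cC_\cL(P_{\max})\big)\Big],
\label{eq:printed}
\end{align}
with $\Omega\sim{\rm Pois}(x\tau_m\Theta)$. We discuss the formula first and the class of strategies second.

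\subsection{The Formula}

Step (d) of the converse in~\cite{DHVV} factors $\E[\Omega f(\Omega)]$ as $\rho\,\E[f(\Omega)]$. The correct value is $\rho\,\E[f(\Omega+1)]$, and the difference matters.

\begin{example}[Light traffic]
Let $\nu=x\tau_m$ and $q=\Pb(\log_2(1+\mu g_1)>\Rm)$, which is positive in the fading model of~\cite{DHVV}. With $\Theta=1$, minislots containing one user already yield $q\nu e^{-\nu}$ successes on average. If an empty minislot contributes zero, then~\eqref{eq:printed} is at most $\nu(1-e^{-\nu})\le\nu^2$, which is smaller for small $\nu$. Reading $0/0$ as another constant $\kappa$ does not help. Then~\eqref{eq:printed} is $\kappa\nu+O(\nu^2)$, whereas~\eqref{eq:main1} is $q\nu+O(\nu^2)$, and $q$ varies with $\Rm$.
\end{example}

The next line of that converse moves the maximum outside the average over the gains, although the receiver chooses $\cL$ after the gains are realized. Given $\Omega$, fixing $|\cL|$ beforehand yields at most $\max_\ell\ell\,\Pb(|\cL^*|\ge\ell)$. This is strictly below $\E|\cL^*|$ whenever $|\cL^*|$ takes two different positive values with positive probability. Undoing these two steps turns~\eqref{eq:printed} into~\eqref{eq:main2}.

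\subsection{The Class of Strategies}

The converse in~\cite{DHVV} starts from individual powers $P_j$ and asserts, in step (a), that they may be taken equal. Our proof uses a common power only in the averaging step. If the users draw i.i.d.\ powers in $(0,P_{\max}]$, independently of the gains, it applies with $|a_j|^2=\mu g_jP_j/P_{\max}$. The optimum is then the supremum of $\E|\cL^*|$ over $\Theta$ and the law of the powers. This can exceed~\eqref{eq:main1}.

\begin{example}[Random powers]
Let $\Rm=3$, and let $\mu g_j$ be uniform on $[5,6]\cup[29,30]$. Call the two kinds of users weak and strong. At full power, no decodable set contains a weak user, as $1+6<2^3$, or two strong users, as $1+60<2^6$. A single strong user is not decodable when anyone else transmits, as $1+30/6<2^3$. Success therefore occurs exactly when a strong user transmits alone.

Now let each user choose $P_{\max}$ or $P_{\max}/3$ by a fair coin. A lone strong user still succeeds, as $1+29/3>2^3$. A strong user at full power also succeeds beside one weak user at low power, as $1+29/(1+2)>2^3$. The mean number of successes is strictly larger for every $\Theta>0$.
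\end{example}

Thus step (a) does not follow from the independence of powers and gains, which is the reason given for it. We do not decide whether random powers help for the particular fading law of~\cite{DHVV}.

Finally, \cite{DHVV} takes~\eqref{eq:C} to be necessary for any decoded set, citing the MAC theorem. That theorem gives~\eqref{eq:C} when the undecoded signals are Gaussian noise, but not when they are words of an arbitrary code. For any common-power strategy whose decoded sets do obey~\eqref{eq:C}, our averaging step alone gives the upper bound~\eqref{eq:main1}. For Gaussian codebooks, Theorem~\ref{thm:main} gives it with no assumption on the decoding rule. Optimality over all codebooks is established neither in~\cite{DHVV} nor here. The corresponding problem for a fixed number of users is recorded as open in~\cite{KP}.

\section{Conclusion}

We proved the corrected throughput theorem of~\cite{DHVV} through one set function $F$. Its minimizer is the complement of the largest decodable set. The users outside the minimizer are recovered by the rule~\eqref{eq:rule} without any side information, and with Gaussian codebooks those inside it cannot be recovered by any receiver. It remains to find the best law of the transmit powers under realistic fading, and to determine whether structured codebooks can serve more users.

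\end{document}
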